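\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\TT{\mathbb T}
\def\eps{\varepsilon}
\def\div{\mathop{\rm div}\nolimits}
\def\ov{\overline}
\def\DD{\mathcal D}
\def\cR{\mathcal R}

\title[A short proof for heterogeneous pressure laws]{Compressible Navier--Stokes equations with heterogeneous pressure laws: a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bresch, Jabin and Wang on weak solutions of the compressible Navier--Stokes equations with a non-monotone pressure law $P(t,x,\rho)$. It uses no doubling of variables, no weights and no fixed point. The defect in the weak convergence of $\rho/(1+\rho)$ satisfies a linear transport inequality, and one renormalization shows that it vanishes. One exponent in the original statement must be lowered to the value used in the original proof. With the exponent as printed, we prove local existence and show by an example that global existence fails.
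\end{abstract}

\maketitle

\section{Introduction and main result}

Global weak solutions of the compressible Navier--Stokes equations with $P=a\rho^\gamma$ were constructed by P.-L.~Lions \cite{Li}, and for a wider range of $\gamma$ by E.~Feireisl, A.~Novotn\'y and H.~Petzeltov\'a \cite{FNP}. The central point is to exclude oscillations of the density, and these works use the monotonicity of $P$ for it. E.~Feireisl \cite{Fe1} allowed monotonicity to fail on a compact set. D.~Bresch and P.-E.~Jabin \cite{BJ} removed it altogether, by estimating $\rho(t,x)-\rho(t,y)$ against singular kernels and transported weights.

D.~Bresch, P.-E.~Jabin and F.~Wang \cite{BJW} extended this method to laws that also depend on time and space, such as a virial law with a given temperature. They applied the result to heat-conducting fluids in \cite{BJW2}. The later constructions \cite{CMZ,CMP} also rely on the criterion of \cite{BJ}; for the Stokes system, see \cite{BB,Sz} for other approaches. Our purpose is to show that the classical tools of \cite{Li} are enough for the theorem of \cite{BJW}.

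On $\Omega_T=(0,T)\times\TT^d$, where $d\ge2$ and $|\TT^d|=1$, we consider
\begin{equation}\label{cns}
\begin{aligned}
&\partial_t\rho+\div(\rho u)=0,\\
&\partial_t(\rho u)+\div(\rho u\otimes u)-\mu\Delta u-(\mu+\lambda)\nabla\div u+\nabla\Pi=0,
\end{aligned}
\end{equation}
with $\Pi=P(t,x,\rho)$, $\mu>0$ and $\nu:=2\mu+\lambda>0$. The initial data satisfy
\begin{equation}\label{data}
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0),\qquad 0\le\rho_0\in L^\gamma,\quad \int\rho_0>0,\quad \rho_0|u_0|^2\in L^1 .
\end{equation}
A weak solution is a distributional solution with $\rho\ge0$, $\Pi\in L^1(\Omega_T)$, and $\rho,\rho u$ weakly continuous in time. We write $\int$ for the integral over $\TT^d$, $\iint$ for the integral over $\Omega_T$, and $F(\rho)$ for $F(t,x,\rho(t,x))$.

\medskip
\noindent{\bf Hypotheses on the pressure law.} Let $\gamma>3d/(d+2)$, that is,
\[
p_*:=\gamma+2\gamma/d-1>2 .
\]
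The law $P$ is measurable. The inequalities below hold for almost all $t,x,y$ and all $s,r\ge0$, with nonnegative majorants.

\smallskip
\noindent -- {\it Control of the energy.} There are $p<p_*$ and a function $P_0$, continuous on $[0,T]\times\TT^d\times[0,\infty)$ together with $\partial_tP_0$ and $\nabla_xP_0$, such that
\begin{align}
&|P-P_0|\le Cs^{\gamma/2}+\Theta_1, &&\Theta_1\in L^2(\Omega_T),\tag{P1}\\
&C^{-1}s^\gamma-\Theta_1\le P_0\le Cs^p+\Theta_1,\tag{P2}\\
&|\partial_tP_0|\le Cs^p+\Theta_2, &&\Theta_2\in L^1(\Omega_T),\tag{P3}\\
&|\nabla_xP_0|\le Cs^{\gamma/2}+\Theta_3, &&\Theta_3\in L^2(0,T;L^{2d/(d+2)}).\tag{P4}
\end{align}

\noindent -- {\it Control of the oscillations.} There are $\widetilde P\in L^1(\Omega_T)$, $Q\in L^1((0,T)\times\TT^{2d})$ and probability densities $K_h$ on $\TT^d$ such that
\begin{gather}
|P(t,x,s)-P(t,y,r)|\le Q(t,x,y)+\big(Cs^{\gamma-1}+Cr^{\gamma-1}+\widetilde P(t,x)+\widetilde P(t,y)\big)|s-r|,\tag{P5}\\
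\lim_{h\to0}\int_0^T\!\!\int_{\TT^{2d}}K_h(x-y)\big(Q(t,x,y)+|\widetilde P(t,x)-\widetilde P(t,y)|\big)\,dx\,dy\,dt=0.\tag{P6}
\end{gather}
These are the hypotheses of \cite{BJW}, with less integrability required of the majorants and with arbitrary kernels. Note that (P2) forces $\gamma\le p<p_*$, so that $\gamma>d/2$.

\medskip
\noindent{\it The energy of the system.} Fix $\rho_{ref}>0$. The potential energy of a law $f(t,x,s)$ is
\[
H[f](t,x,s)=s\int_{\rho_{ref}}^s\frac{f(t,x,z)}{z^2}\,dz,
\]
extended by continuity to $s=0$. We put $H_0=H[P_0]$, which is $\rho e_0$ in the notation of \cite{BJW}. The dissipation $\DD(u)=\mu|\nabla u|^2+(\mu+\lambda)(\div u)^2$ satisfies $\int\DD(u)\ge\min(\mu,\nu)\int|\nabla u|^2$.

\begin{theorem}\label{main}
Assume {\rm(P1)--(P6)} and \eqref{data}.

{\rm(i)} Suppose that {\rm(P3)} holds with the exponent $\gamma$, or merely that
\begin{equation}
\partial_tP_0\le\Theta_4\,(1+s^\gamma),\qquad 0\le\Theta_4\in L^1(\Omega_T).\tag{P3$'$}
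\end{equation}
Then \eqref{cns}--\eqref{data} has a weak solution on all of $[0,T]$, with
\begin{equation}\label{class}
\begin{gathered}
u\in L^2(0,T;H^1),\qquad \rho|u|^2\in L^\infty(0,T;L^1),\\
\rho\in C([0,T];L^\gamma\text{ weak})\cap L^q(\Omega_T)\quad\text{for all }q<p_* .
\end{gathered}
\end{equation}
For almost every $t$ it satisfies
\begin{equation}\label{energy}
\begin{split}
&\int\Big(\frac{\rho|u|^2}2+H_0(\rho)\Big)(t)+\int_0^t\!\!\int\DD(u)\le\int\Big(\frac{\rho_0|u_0|^2}2+H_0(0,x,\rho_0)\Big)\\
&\qquad+\int_0^t\!\!\int(P-P_0)(\rho)\div u+\int_0^t\!\!\int(\partial_tH_0+u\cdot\nabla_xH_0)(\rho),
\end{split}
\end{equation}
whenever the integrals on the right exist. They always exist when $P_0$ is replaced by its mean over $\TT^d$, which again satisfies {\rm(P1)--(P4)}.

{\rm(ii)} Without {\rm(P3$'$)}, the same conclusions hold on some interval $[0,T_*]$ with $T_*>0$.
\end{theorem}

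Theorem 1.1 of \cite{BJW} asserts global existence for every $p<p_*$ in (P3). Its proof, however, bounds the term containing $\partial_tP_0$ by means of $\iint\rho^\gamma$ (Appendix A.1, Step 3), which amounts to taking the exponent $\gamma$ in (P3). A restriction of this kind cannot be avoided, because the statement as printed is false.

\begin{proposition}\label{counter}
Let $d\in\{2,3\}$, $\gamma=14$ and $p=22<p_*$. There exist $T>0$, smooth data with $\rho_0>0$, and a smooth law $P=P_0$ satisfying {\rm(P1)--(P6)} with constant $\Theta_1,\Theta_2,\Theta_3,\widetilde P$ and $Q=C|x-y|$, for which no weak solution on $[0,T]$ satisfies \eqref{class} and \eqref{energy}.
\end{proposition}

The example is given in Appendix \ref{app:counter} and plays no part in the existence proof.

\begin{remark}
The other differences from the statement in \cite{BJW} concern its formulation. We read the exponent $\gamma(d+2)/2-1$ printed there as $p_*=\gamma(d+2)/d-1$, and we build the initial energy in \eqref{energy} on $P_0$. Both readings agree with the proof in \cite{BJW}. The conditions $\rho_0\in L^\gamma$ and $\rho_0|u_0|^2\in L^1$ are necessary for \eqref{class}, so no data are lost. The proviso after \eqref{energy} is needed for the inequality to have a meaning: (P3) and (P4) bound its last integrand in terms of $\rho\Theta_2$ and $\rho|u|\Theta_3$, which need not be integrable.
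\end{remark}

\noindent{\it The idea of the proof.} Let $b(s)=s/(1+s)$, and let $Z$ be the difference between $b(\rho)$ and the weak limit of $b(\rho_n)$. Since $P$ is locally Lipschitz and bounded below, the effective flux identity gives
\[
\partial_tZ+\div(Zu)\le AZ,
\]
with $A$ integrable on each set $\{\rho\le j\}$. This is too weak for Gronwall's lemma. But $Z/(Z+\eps)$ then has the source $A\,\eps Z/(Z+\eps)^2$, which tends to zero by dominated convergence. So no mass can enter the set $\{Z>0\}$, which is empty at $t=0$.

The effective flux identity and the gain of integrability are due to Lions \cite{Li}; we include their proofs, using the div--curl argument of \cite{FNP}. A Gronwall inequality for a defect appears in \cite{Fe1}, and a defect is renormalized in \cite{BB}. Lemma \ref{criterion} below is a qualitative substitute for the weights of \cite{BJ}, which also absorb an integrable coefficient outside a set of small mass. Treating a mollified pressure as a source comes from \cite{BJW}, and retarding the mollifier comes from \cite{CKN}. No result of \cite{BJ} or \cite{BJW} is used.

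\section{The approximate systems, outline of the proof and a priori estimates}

\subsection{The approximate system with artificial and retarded pressures}
For an integer $k\ge\rho_{ref}$, and with $s\wedge k=\min(s,k)$, set
\[
\beta=2\gamma+d,\qquad \delta=k^{\gamma-\beta},\qquad P_k(t,x,s)=P(t,x,s\wedge k).
\]
Let $\omega_n(t,x)\ge0$ be smooth, of integral one, and supported in $\{1/n<t<2/n,\ |x|<1/n\}$. Functions are extended by zero outside $(0,T)$ before convolution. We solve \eqref{cns} with three pressures in turn:
\begin{equation}\label{scheme}
\delta\rho^\beta+\omega_n*P_k(\rho)\quad\xrightarrow{\ n\to\infty\ }\quad\delta\rho^\beta+P_k(\rho)\quad\xrightarrow{\ k\to\infty\ }\quad P(\rho).
\end{equation}
On a time interval of length $1/n$, the term $\omega_n*P_k(\rho)$ is a smooth function determined by the past. The first system therefore only requires the classical theorem for an isentropic gas with a given smooth force, which is also the starting point of \cite{BJW}. See \cite[Ch.~7]{Li} and \cite{FNP}, and \cite[Ch.~7]{NS} for forces that are not proportional to the density.

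\begin{theorem}[Lions]\label{lions}
Let $\delta>0$, $\beta>\max(4,d)$, and let $S$ be smooth on $[t_0,t_1]\times\TT^d$. Take data at $t_0$ with positive mass and finite energy $E_\delta=\int\big(\frac12\rho|u|^2+\frac{\delta}{\beta-1}\rho^\beta\big)$. Then \eqref{cns} with $\Pi=\delta\rho^\beta+S$ has a weak solution with $u\in L^2(t_0,t_1;H^1)$ and
\begin{equation}\label{en0}
E_\delta(t)+\int_{t_0}^t\!\int\DD(u)\le E_\delta(t_0)+\int_{t_0}^t\!\int S\div u .
\end{equation}
\end{theorem}

Since $E_\delta$ is weakly lower semicontinuous in $(\rho,\rho u)$, inequality \eqref{en0} holds for every $t\in[t_0,t_1]$.

Both limits in \eqref{scheme} follow from one stability theorem. In it, and in Lemma \ref{gain}, $\gamma$ is any exponent larger than $d/2$. The basic bound is
\begin{equation}\label{bound}
\sup_t\int(\rho|u|^2+\rho^\gamma)+\|u\|_{L^2_tH^1_x}\le M .
\end{equation}
We call $F(t,x,s)$ \emph{locally Lipschitz} if for each $j$ there is $L_j\in L^1(\Omega_T)$ such that $|F(s)-F(r)|\le L_j|s-r|$ for $s,r\in[0,j]$.

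\begin{theorem}\label{stab}
Let $F$ and $G$ be locally Lipschitz, with $G(t,x,s)=G(t,x,s\wedge k)$ for some $k$, and
\[
-\Theta\le F\le\Theta+Cs^\gamma,\qquad |G|\le\Theta,\qquad 0\le\Theta\in L^2(\Omega_T).
\]
Let $(\rho_n,u_n)$ be weak solutions of \eqref{cns} whose pressures satisfy
\begin{equation}\label{Pin}
\Pi_n-F(\rho_n)-\omega_n*G(\rho_n)\to0\quad\text{in }L^1(\Omega_T).
\end{equation}
Assume that \eqref{bound} holds uniformly, that $\rho_n$ is bounded in $L^q(\Omega_T)$ for some $q>\max(2,\gamma)$, and that the initial densities and momenta converge in $L^1$.

Then, along a subsequence, $\rho_n\to\rho$ almost everywhere, $u_n\rightharpoonup u$ in $L^2_tH^1_x$, and $(\rho_n,\rho_nu_n)\to(\rho,\rho u)$ in $C([0,T];H^{-1})$. The limit is a weak solution with $\Pi=F(\rho)+G(\rho)$.
\end{theorem}

This theorem is the core of the paper and is proved in Section \ref{sec:stab}. Theorem \ref{main} is deduced from it in Appendix \ref{app:main}. The chain rule for transport equations is recalled in Appendix \ref{app:ren}.

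\subsection{Basic estimates}
Let $(\rho,u)$ be a weak solution satisfying \eqref{bound}. Since $\gamma>d/2$, the space $L^{2\gamma/(\gamma+1)}$ embeds compactly in $H^{-1}$. By the H\"older and Sobolev inequalities,
\begin{equation}\label{mom}
\|\rho u\|_{L^\infty_tL_x^{2\gamma/(\gamma+1)}}+\|\rho u\otimes u\|_{L^r(\Omega_T)}\le C\quad\text{for some }r>1 .
\end{equation}
Let $\Delta^{-1}$ act on the mean-free part of a function. Put $\cR=\nabla^2\Delta^{-1}$ and $V=\Delta^{-1}\div(\rho u)$.

Suppose that $B\in L^\infty(\Omega_T)$ has compact support in time and that $\partial_tB+\div(Bu)=g\in L^2(\Omega_T)$. Testing the momentum equation with $\nabla\Delta^{-1}B$ gives
\begin{equation}\label{test}
\iint(\Pi-\nu\div u)\Big(B-\int B\Big)=\iint gV+\iint u\cdot\big(B\,\cR(\rho u)-(\cR B)\rho u\big).
\end{equation}
To justify this, first mollify $B$ in $x$. The mollification is removed by dominated convergence in the pressure term, and by \eqref{bound} and \eqref{mom} in the other terms.

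\begin{lemma}\label{gain}
Assume moreover that $\rho\in L^2(\Omega_T)$ and $\Pi=\Pi^++S$, where $\Pi^+\ge\rho^\gamma/M$ and $\|\Pi^+\|_{L^1}+\|S\|_{L^2}\le M$. Then for $0<\theta<2\gamma/d-1$,
\[
\iint\Pi^+\rho^\theta\le C(M,\theta,T).
\]
The same constant works on every shorter time interval.
\end{lemma}

\begin{proof}
Let $B_j=\big((1+\rho)^{-1}+j^{-1}\big)^{-\theta}$, which increases to $(1+\rho)^\theta$ and is bounded in $L^\infty_tL^{\gamma/\theta}_x$. We use \eqref{test} with $B=\psi(t)B_j$, where $\psi\in C_c^\infty(0,T)$, $0\le\psi\le1$ and $\|\psi'\|_{L^1}\le2$. By Lemma \ref{chain}, $|g|\le(|\psi'|+C|\div u|)B_j$. Put
\[
\sigma=\frac{1+\theta}{2\gamma}<\frac1d,\qquad \frac1m=\frac12-\sigma,\qquad a=\frac{\gamma+\theta}{\theta}>2,\qquad \alpha=1-\frac2a .
\]
Then $u$ is bounded in $L^2_tL^m_x$. Since $2/m+(1+\theta)/\gamma=1$, the last integral in \eqref{test} is bounded. So is $\iint|\psi'|B_j|V|$, because $W^{1,2\gamma/(\gamma+1)}\subset L^{\gamma/(\gamma-\theta)}$.

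Next, $|\rho u|=(\rho|u|^2)^{(1-\alpha)/2}\rho^{(1+\alpha)/2}|u|^\alpha$ is bounded in $L^{2/\alpha}_tL^\ell_x$, where
\[
\frac1\ell=\frac{1-\alpha}2+\frac{1+\alpha}{2\gamma}+\frac\alpha m=\frac\alpha2+\sigma .
\]
Hence $V$ is bounded in $L^{2/\alpha}(\Omega_T)$, and $\iint B_j|\div u||V|\le C\|B_j\|_{L^a}$.

On the left of \eqref{test}, $\int B$ is bounded and $\iint(|S|+|\div u|)B_j\le C\|B_j\|_{L^a}$. Letting $\psi\to1$, we obtain
\[
\iint\Pi^+B_j\le C+C\|B_j\|_{L^a}.
\]
Since $B_j^a\le(1+\rho)^\gamma B_j\le C(1+\Pi^+)B_j$, the last term can be absorbed. Now let $j\to\infty$.
\end{proof}

\section{Technical preliminaries}

\subsection{The compactness criterion}
Fix a smooth $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The truncations $\chi_j(s)=s\chi(s/j)$ satisfy
\begin{equation}\label{cut}
|\chi_j(s)-s\chi_j'(s)|\le Cs\,\mathbf 1_{s\ge j}.
\end{equation}

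\begin{lemma}\label{criterion}
Let $u\in L^2_tH^1_x$, and let $0\le\rho\in L^2(\Omega_T)$ solve the continuity equation with datum in $L^1$. Let $0\le Z\in L^\infty(\Omega_T)$ solve
\[
\partial_tZ+\div(Zu)=g\in L^1(\Omega_T),\qquad Z|_{t=0}=0 .
\]
Suppose that for each $j$ there is $A_j\in L^1(\Omega_T)$ with $g\le A_jZ$ on $\{\rho\le j\}$. Then $\rho Z=0$ almost everywhere.
\end{lemma}

\begin{proof}
Apply Lemma \ref{chain} to $\chi_j(\rho)Z/(Z+\eps)$, integrate, and use \eqref{cut}:
\[
\int\chi_j(\rho)\frac{Z}{Z+\eps}(t)\le\iint\chi_j(\rho)\big(|A_{2j}|+|\div u|\big)\frac{\eps Z}{(Z+\eps)^2}+C\iint_{\{\rho\ge j\}}\rho|\div u| .
\]
The factor $\eps Z/(Z+\eps)^2$ is at most $1$ and tends to $0$ pointwise as $\eps\to0$. So the first term on the right tends to $0$. Letting then $j\to\infty$ gives $\int\rho\,\mathbf 1_{Z>0}(t)=0$.
\end{proof}

\subsection{A technical lemma on the pressure law}
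We compute the energy with the spatial mean $\pi(t,s)=\int P_0(t,x,s)\,dx$.

\begin{lemma}\label{law}
Under {\rm(P1)--(P6)}, there is $\Theta\in L^2(\Omega_T)$ such that
\begin{gather}
|P(t,x,s)-P(t,x,r)|\le\big(Cs^{\gamma-1}+Cr^{\gamma-1}+2\widetilde P(t,x)\big)|s-r|,\label{lip}\\
|P-\pi|+|P_0-\pi|\le\Theta+Cs^{\gamma/2},\label{near}\\
C^{-1}s^\gamma-C\le\pi(t,s)\le C(1+s^\gamma)\quad\text{for all }t\in[0,T].\label{growth}
\end{gather}
\end{lemma}

\begin{proof}
Compare both $P(t,x,s)$ and $P(t,x,r)$ with $P(t,y,r)$ by (P5), and average in $y$ against $K_h(x-y)$. By (P6), the averages of $Q$ and of $|\widetilde P(t,x)-\widetilde P(t,y)|$ tend to zero for almost every $(t,x)$ along a subsequence. This gives \eqref{lip}.

For \eqref{near}, fix $t$ and put $f_s=P_0(t,\cdot,s)-\pi(t,s)$ and $\ell=2d/(d+2)$. We have $|f_s|\le C|x|^{1-d}*|\nabla f_s|$. So (P4) and Young's inequality give
\[
|f_s|+|\nabla f_s|\le C_1s^{\gamma/2}+g,\qquad\|g\|_{L^\ell}\le C\|\Theta_3(t)\|_{L^\ell},
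\]
with $g$ independent of $s$. Where $F_s=(|f_s|-2C_1s^{\gamma/2})_+$ is positive, we have $C_1s^{\gamma/2}\le g$. Hence $F_s+|\nabla F_s|\le2g$ almost everywhere, and the maximum of finitely many $F_s$ satisfies the same bound. The embedding $W^{1,\ell}\subset L^2$ and monotone convergence over rational $s$ yield $\|\sup_sF_s\|_{L^2}\le C\|\Theta_3(t)\|_{L^\ell}$. With (P1), this gives \eqref{near}.

By (P1), (P2) and \eqref{lip} with $r=0$, there is $\alpha\in L^1(0,T)$ such that
\[
C^{-1}s^\gamma-\alpha(t)\le\pi(t,s)\le Cs^\gamma+\alpha(t)s\qquad\text{for }s\ge1\text{ and almost every }t.
\]
Since $p<2\gamma-1$, we can fix $\kappa\in(p-\gamma,\gamma-1)$. Average these inequalities over a subinterval of $[0,T]$ of length $Ts^{-\kappa}$ containing a given time. The terms with $\alpha$ contribute $O(s^{1+\kappa})$. By (P3), $\pi(\cdot,s)$ varies by $O(1+s^{p-\kappa})$ on this interval. Both errors are $o(s^\gamma)$, which proves \eqref{growth} for large $s$. For bounded $s$ it follows from the continuity of $\pi$.
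\end{proof}

\section{Proof of Theorem \ref{stab}}\label{sec:stab}

We extract subsequences freely, and a bar denotes a weak limit in $L^1(\Omega_T)$. The function $b(s)=s/(1+s)$ satisfies $b-sb'=b^2$. So Lemma \ref{chain} gives
\begin{equation}\label{beq}
\partial_tb(\rho_n)+\div(b(\rho_n)u_n)=b(\rho_n)^2\div u_n .
\end{equation}

\subsection{Weak limits and the effective flux}
Let $\rho$ and $u$ be the weak limits of $\rho_n$ and $u_n$. The pressures $\Pi_n$ are equi-integrable, because $q>\gamma$. By \eqref{cns}, \eqref{mom} and \eqref{beq}, the sequences $\rho_n$, $\rho_nu_n$ and $b(\rho_n)$ are equicontinuous in time with values in a negative Sobolev space. They are also bounded in $L^\infty_tL_x^{2\gamma/(\gamma+1)}$, so they converge in $C([0,T];H^{-1})$. Their products with $u_n$ therefore converge to the products of the limits. In particular, $(\rho,u)$ satisfies \eqref{bound}, possibly with a larger $M$, and solves \eqref{cns} with pressure $\ov{\Pi_n}$.

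\begin{lemma}\label{flux}
We have $\ov{(\Pi_n-\nu\div u_n)\,b(\rho_n)^2}=(\ov{\Pi_n}-\nu\div u)\,\ov{b(\rho_n)^2}$.
\end{lemma}

\begin{proof}
Let $B_n=\phi\,b(\rho_n)^2$ with $\phi\in C_c^\infty(\Omega_T)$. By Lemma \ref{chain}, $g_n=\partial_tB_n+\div(B_nu_n)$ is bounded in $L^2$. As above, $B_n\to B$ in $C([0,T];H^{-1})$ and $\partial_tB+\div(Bu)=\ov{g_n}$. Thus \eqref{test} holds for each $n$ and for the limit. Since $\int B_n\to\int B$ uniformly in $t$, it suffices to show that the right-hand sides converge.

The first term converges because $V_n\to V$ strongly in $L^2$. For the second, fix $t$ and put $U=B_ne_i$ and $W=\rho_nu_n$. The $i$-th component of $B_n\cR(\rho_nu_n)-(\cR B_n)\rho_nu_n$ equals
\[
(U-\cR U)\cdot\cR W-(W-\cR W)\cdot\cR U .
\]
Each product pairs a divergence-free field with a gradient. By the div--curl lemma \cite{Mu}, it converges to the product of the limits, weakly in $L^r$ for $1<r<2\gamma/(\gamma+1)$, and hence strongly in $H^{-1}$. The bounds are uniform in $t$, so the convergence holds in $L^2_tH^{-1}_x$. We may therefore pair it with $u_n$.
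\end{proof}

\subsection{The equation for the defect}
Set
\[
\xi_n=b(\rho_n)-b(\rho),\qquad\zeta_n=b(\rho_n)^2-b(\rho)^2,\qquad Z=-\ov{\xi_n}.
\]
A direct computation gives $b'(\rho)(\rho_n-\rho)-\xi_n=(1+\rho_n)\xi_n^2$. Taking weak limits, and using $b\ge0$ for the upper bound, we find
\begin{equation}\label{var}
\ov{\xi_n^2}\le Z\le b(\rho).
\end{equation}
Since $\rho\in L^2$, equation \eqref{beq} also holds for $(\rho,u)$. Subtracting the limit of \eqref{beq} gives
\begin{equation}\label{Zeq}
\partial_tZ+\div(Zu)=-\ov{\zeta_n\div u_n},\qquad Z|_{t=0}=0 .
\end{equation}
The initial condition comes from the strong convergence of the initial densities.

Lemma \ref{flux} remains true with $\zeta_n$ in place of $b(\rho_n)^2$. By \eqref{Pin}, and since $\omega_n*G(\rho)\to G(\rho)$ in $L^2$, the right-hand side of \eqref{Zeq} equals $(I_1+I_2+I_3)/\nu$, where
\begin{align*}
I_1&=\big(\ov{\Pi_n}-\nu\div u-F(\rho)-G(\rho)\big)\,\ov{\zeta_n},\\
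I_2&=-\ov{\zeta_n\,\big(F(\rho_n)-F(\rho)\big)},\\
I_3&=-\ov{\zeta_n\;\omega_n*\big(G(\rho_n)-G(\rho)\big)} .
\end{align*}
Note that $\zeta_n$ has the sign of $\xi_n$ and that $|\zeta_n|\le2|\xi_n|$.

\subsection{A bound for $I_1$}
The first factor is integrable. Since $\zeta_n=\xi_n^2+2b(\rho)\xi_n$, inequality \eqref{var} gives $|\ov{\zeta_n}|\le2Z$.

\subsection{The local pressure term $I_2$}
We work on $\{\rho\le j\}$. Where $\rho_n\le j+1$,
\[
|F(\rho_n)-F(\rho)|\le L_{j+1}|\rho_n-\rho|\le(j+2)^2L_{j+1}|\xi_n| .
\]
Where $\rho_n>j+1$, we have $\xi_n\ge(j+2)^{-2}$. So $\zeta_n>0$, and only the lower bound on $F$ is needed:
\[
F(\rho)-F(\rho_n)\le F(\rho)+\Theta\le(j+2)^2(F(\rho)+\Theta)\,\xi_n .
\]
Multiplying by $|\zeta_n|$, passing to the limit and using \eqref{var}, we obtain
\[
I_2\le2(j+2)^2\big(L_{j+1}+F(\rho)+\Theta\big)Z\qquad\text{on }\{\rho\le j\}.
\]

\subsection{The retarded pressure term $I_3$}
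Let $h_n=G(\rho_n)-G(\rho)$. Then $|h_n|\le2\Theta$ and $|h_n|\le\Lambda|\xi_n|$, where $\Lambda=(1+k)^2L_k\in L^1$. Hence $\ov{h_n^2}\le\Lambda^2Z$ almost everywhere. For every constant $\eps>0$, Jensen's inequality gives
\[
|\zeta_n\;\omega_n*h_n|\le\eps^{-1}\xi_n^2+\eps\,\omega_n*h_n^2 .
\]
The sequences $\omega_n*h_n^2$ and $h_n^2$ have the same limit in distributions. So $I_3\le(\eps^{-1}+\eps\Lambda^2)Z$ almost everywhere. Taking the infimum over rational $\eps$ gives $I_3\le2\Lambda Z$.

\subsection{Compactness of the density}
These three bounds show that Lemma \ref{criterion} applies to \eqref{Zeq}. Thus $Z=0$ where $\rho>0$. By \eqref{var}, $Z=0$ also where $\rho=0$, and $\xi_n\to0$ in $L^2$. Along a subsequence, $\rho_n\to\rho$ almost everywhere. Vitali's theorem then gives $\ov{\Pi_n}=F(\rho)+G(\rho)$. \qed

\appendix

\section{Proof of Theorem \ref{main}}\label{app:main}

All approximate solutions start from $(\rho_0\wedge k,(\rho_0\wedge k)u_0)$. Their mass is conserved, so it is bounded above and below. Writing $\int\rho\int u=\int\rho u-\int\rho\,(u-\int u)$ and using $L^\gamma\subset H^{-1}$, we get
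\begin{equation}\label{poinc}
\|u\|_{H^1}\le C\big(\|\nabla u\|_{L^2}+\|\sqrt\rho\,u\|_{L^2}\big),
\end{equation}
where $C$ depends on the mass and on $\|\rho\|_{L^\gamma}$.

\smallskip
{\em Step 1: The limit $n\to\infty$.}
Fix $k$. By Lemma \ref{law}, $P_k$ is locally Lipschitz and $|P_k|\le\Theta+Ck^\gamma$. Apply Theorem \ref{lions} on consecutive intervals of length $1/n$, with $S=S_n=\omega_n*P_k(\rho_n)$. This gives a solution on $[0,T]$ for the first pressure in \eqref{scheme}. Adding the energy inequalities shows that \eqref{en0} holds with $t_0=0$.

The sequence $S_n$ is bounded in $L^2$. So \eqref{en0} and \eqref{poinc} give \eqref{bound} with $\beta$ in place of $\gamma$, and Lemma \ref{gain} bounds $\rho_n$ in some $L^q$ with $q>\beta$. Theorem \ref{stab}, with $F=\delta s^\beta$ and $G=P_k$, provides a solution $(\rho_k,u_k)$ for the second pressure in \eqref{scheme}. By dominated convergence, $S_n\to P_k(\rho_k)$ in $L^2$. Hence $(\rho_k,u_k)$ satisfies \eqref{en0} with $t_0=0$ and $S=P_k(\rho_k)$.

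\smallskip
{\em Step 2: The energy inequality.}
Let $\pi_k(t,s)=\pi(t,s\wedge k)$ and $H_k=H[\pi_k]$. By \eqref{growth} and (P3), there are $C$ and $\alpha\in L^1(0,T)$, independent of $k$, such that
\begin{equation}\label{Hk}
C^{-1}(s\wedge k)^\gamma-C(1+s)\le H_k\le C(1+s^\gamma),\qquad|\partial_tH_k|\le Cs^p+\alpha(t)(1+s).
\end{equation}
Adding the identity of Lemma \ref{potential} for $f=\pi_k$ to \eqref{en0} gives
\begin{equation}\label{enk}
\Big[E_\delta+\int H_k(\rho_k)\Big]_0^t+\int_0^t\!\!\int\DD(u_k)\le\int_0^t\!\!\int\Big((P_k-\pi_k)(\rho_k)\div u_k+\partial_tH_k(\rho_k)\Big).
\end{equation}
By the choice of $\delta$, we have $\delta(\rho_0\wedge k)^\beta\le\rho_0^\gamma$. By dominated convergence, the initial energy in \eqref{enk} tends to $\int\big(\frac12\rho_0|u_0|^2+H[\pi](0,\rho_0)\big)$.

\smallskip
{\em Step 3: Estimates uniform in $k$.}
Let $Y=\int(\rho_k|u_k|^2+\rho_k^\gamma+\delta\rho_k^\beta)$, and note that $s^\gamma\le(s\wedge k)^\gamma+\delta s^\beta$. From \eqref{near}, \eqref{Hk}, \eqref{enk} and Young's inequality,
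\begin{equation}\label{gron}
Y(t)+\int_0^t\!\!\int|\nabla u_k|^2\le C+C\int_0^tY+C\int_0^t\!\!\int\big(\partial_tH_k(\rho_k)\big)_+ .
\end{equation}
Under (P3$'$) we have $\partial_tH_k\le\alpha(t)(1+s^\gamma)$, after enlarging $\alpha$; for $s\le\rho_{ref}$ this follows from \eqref{Hk}. Gronwall's lemma then bounds the left-hand side of \eqref{gron} on $[0,T]$, and \eqref{poinc} gives \eqref{bound}. Apply Lemma \ref{gain} with $\Pi^+=\delta\rho_k^\beta+\pi_k(\rho_k)+C$ and $S=(P_k-\pi_k)(\rho_k)-C$. It yields
\begin{equation}\label{extra}
\iint(\rho_k^\gamma+\delta\rho_k^\beta)\rho_k^\theta\le C_\theta\qquad\text{for }0<\theta<2\gamma/d-1 .
\end{equation}

Without (P3$'$), let $T_k\le T$ be the largest time with $\int_0^{T_k}\!\int\rho_k^p\le1$. It is positive, since $\beta>p$. On $[0,T_k]$ the last term of \eqref{gron} is bounded by \eqref{Hk}, so the same estimates hold there. Choose $\theta$ with $\gamma+\theta>p$. If $T_k<T$, H\"older's inequality gives
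\[
1=\int_0^{T_k}\!\!\int\rho_k^p\le C\,T_k^{1-p/(\gamma+\theta)} .
\]
Thus $T_*=\inf_kT_k>0$, and in case (ii) we replace $T$ by $T_*$ from now on.

\smallskip
{\em Step 4: The limit $k\to\infty$.}
By \eqref{extra}, $\iint\delta\rho_k^\beta\le\delta j^\beta T+Cj^{-\theta}$ for every $j$. So $\delta\rho_k^\beta\to0$ in $L^1$. Also,
\[
|P_k(\rho_k)-P(\rho_k)|\le C(\Theta+\rho_k^\gamma)\mathbf 1_{\rho_k>k}\to0\quad\text{in }L^1 .
\]
Since $p_*>\max(2,\gamma)$, Theorem \ref{stab} applies with $F=P$ and $G=0$. It gives a weak solution of \eqref{cns}--\eqref{data} in the class \eqref{class}.

By \eqref{near}, \eqref{Hk}, \eqref{extra}, the bound in $L^\infty_tL^\gamma_x$ and Vitali's theorem, $(P_k-\pi_k)(\rho_k)$ converges strongly in $L^2(\Omega_T)$. For the same reasons, $H_k(\rho_k)$ and $\partial_tH_k(\rho_k)$ converge strongly in $L^1(\Omega_T)$. The kinetic energy and the dissipation are weakly lower semicontinuous. So \eqref{enk} yields \eqref{energy} with $\pi$ in place of $P_0$, and all its terms are finite.

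Finally, suppose that the right-hand side of \eqref{energy} exists for $P_0$ itself, and let $f=P_0-\pi$. By \eqref{near} and $\rho\in L^2$, we have $f(\rho)\in L^2(\Omega_T)$ and $H[f](\rho)\in L^1(\Omega_T)$. So Lemma \ref{potential} applies to $f$ for almost every $t$. Adding its identity to the inequality for $\pi$ gives \eqref{energy}. \qed

\section{Renormalized solutions}\label{app:ren}

Throughout this appendix $u\in L^2(0,T;H^1)$. The first lemma is the chain rule of DiPerna and Lions \cite{DL}.

\begin{lemma}\label{chain}
Let $w=(w_1,\dots,w_N)\in L^2(\Omega_T)$, with $w_i\ge0$, solve $\partial_tw_i+\div(w_iu)=g_i\in L^1(\Omega_T)$ with data in $L^1$. Then $w\in C([0,T];L^1)$. If $\Phi(t,x,w)$ is $C^1$, with $|\nabla_w\Phi|\le C$ and $|\partial_t\Phi|+|\nabla_x\Phi|\le C(1+|w|)$, then
\[
\partial_t[\Phi(w)]+\div(\Phi(w)u)=\partial_t\Phi+u\cdot\nabla_x\Phi+g\cdot\nabla_w\Phi+(\Phi-w\cdot\nabla_w\Phi)\div u .
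\]
\end{lemma}

\begin{proof}
By the commutator lemma \cite[Lemma II.1]{DL}, the spatial mollifications $w^\eps$ solve the same equations with right-hand sides that converge to $g$ in $L^1$. Integrating the equation for $|w_i^\eps-w_i^{\eps'}|$ shows that $w^\eps$ is Cauchy in $C([0,T];L^1)$. The formula holds for $w^\eps$ and passes to the limit.
\end{proof}

\begin{lemma}\label{potential}
Let $0\le\rho\in L^2(\Omega_T)$ solve the continuity equation with datum in $L^1$. Let $f$, $\partial_tf$, $\nabla_xf$ be continuous, and let $H=H[f]$. Then
\[
\int H(\rho)(t)-\int H(\rho)(0)=\int_0^t\!\!\int(\partial_tH+u\cdot\nabla_xH)(\rho)-\int_0^t\!\!\int f(\rho)\div u,
\]
whenever the four integrands are integrable.
\end{lemma}

\begin{proof}
We have $s\partial_sH-H=f$, and $H=-f$ at $s=0$. If $f$ vanishes for large $s$, all terms are integrable. In that case apply Lemma \ref{chain} to $H(t,x,s+\eps)$ and let $\eps\to0$.

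Subtracting such a function, we may assume that $f=0$ for $s\le\rho_{ref}$. Then $e=H/s$ is $C^1$. Let $\tau_N(z)=N\arctan(z/N)$. Lemma \ref{chain} and \eqref{cut} give
\[
\begin{split}
\Big[\int\chi_j(\rho)\tau_N(e)\Big]_0^t={}&\int_0^t\!\!\int\chi(\rho/j)\,\tau_N'(e)\big(\partial_tH+u\cdot\nabla_xH-f\div u\big)\\
&+O\Big(N\iint_{\{\rho\ge j\}}\rho|\div u|\Big).
\end{split}
\]
Let $j\to\infty$ and then $N\to\infty$, using dominated convergence.
\end{proof}

\section{Proof of Proposition \ref{counter}}\label{app:counter}

We prescribe a plane flow that collapses at time $T$, and read off the pressure law that drives it. Let $X(t,m)$ be the position of the particle with mass coordinate $m$, and let $v=\partial_mX$. The density $r(t,X)=1/v$ and the velocity $U(t,X)=\partial_tX\,e_1$ satisfy the continuity equation. The momentum equation becomes
\begin{equation}\label{lagr}
\partial_t^2X+\partial_m\big(\Pi-\nu\,\partial_tv/v\big)=0 .
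\end{equation}

\smallskip
{\em Step 1: A self-similar collapse.}
Put
\[
\tau=T-t,\quad y=m^2,\quad w=(\tau+y^8)^{1/8},\quad\Psi=w^2+yw+Ky^2,\quad X=\partial_m\Psi .
\]
Give $y$ degree $1$ and $\tau$ degree $8$. Then $v=2\Psi_y+4y\Psi_{yy}$ is homogeneous of degree $1$, is smooth away from $\tau=y=0$, and equals $2\tau^{1/8}$ at $y=0$. The function $v_y-12K$ has degree $0$ and does not depend on $K$. So we can fix $K>0$ such that $v_y\ge1$. Then $(\tau,v)$ are smooth coordinates away from the origin, with range $\{v\ge2\tau^{1/8}\}$.

Equation \eqref{lagr} holds with $\Pi=-\Psi_{\tau\tau}+\nu\,\partial_tv/v$. Here
\[
-\Psi_{\tau\tau}=\tfrac3{16}w^{-14}+\tfrac7{64}yw^{-15}>0
\]
has degree $-14$, and $\partial_tv/v$ has degree $-8$. By homogeneity, $\Pi=P_*(t,1/v)$, where
\[
P_*(t,s)=s^{14}f(\tau s^8)+s^8g(\tau s^8),
\]
and $f>0$ and $g$ are smooth on $[0,2^{-8}]$. Extend them smoothly to $[0,\infty)$, keeping $f>0$, with $f=1$ and $g=0$ for large arguments. Then $P_*$ is smooth on $[0,T]\times[0,\infty)$, and
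\[
C^{-1}s^{14}-C\le P_*\le C(1+s^{14}),\quad|\partial_sP_*|\le C(1+s^{13}),\quad|\partial_tP_*|\le C(1+s^{22}).
\]

\smallskip
{\em Step 2: Periodization.}
We have $X(T,m)=4(K+2)m^3$. Choose a smooth odd function $X^*$ that equals this for $|m|\le2m_1$, with $m_1$ small, and satisfies $X^*(m+1)=X^*(m)+1$ and $\partial_mX^*>0$ outside $\mathbb Z$. Replace $X$ by
\[
X^*(m)+\chi(|m|/m_1)\big(X(t,m)-X(T,m)\big),
\]
with the second term extended $1$-periodically. If $T$ is small, the new $v$ is positive except at $t=T$, $m\in\mathbb Z$. This defines a smooth pair $(r,U)$ on $[0,T)\times\TT^d$.

With the pressure $P_*(t,r)$, the error in the momentum equation vanishes in a fixed neighbourhood of $x_1=0$. It is therefore smooth up to $t=T$. It is also odd in $x_1$, so it equals $-\nabla h$ for a smooth periodic function $h(t,x_1)$. Thus $(r,U)$ solves \eqref{cns} for the law $P=P_0=P_*+h$. This law satisfies (P1)--(P6) as stated, for any approximate identity $K_h$. Since $v(T,m)=12(K+2)m^2$ near $m=0$, Fatou's lemma gives
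\begin{equation}\label{blow}
\int r^{14}\,dx=\int_{-1/2}^{1/2}v^{-13}\,dm\to\infty\qquad\text{as }t\to T .
\end{equation}

\smallskip
{\em Step 3: Weak--strong uniqueness.}
We follow the relative energy method of \cite{FJN,Fe2}. Suppose that a weak solution $(\rho,u)$ has the same data as $(r,U)$ and satisfies \eqref{class} and \eqref{energy}. Fix $T'<T$. On $[0,T']$, the function $J=P-s^{14}$ is smooth and independent of $s$ for large $s$, so it is Lipschitz in $s$. By Lemma \ref{potential} for $J$, inequality \eqref{energy} becomes \eqref{en0} with $\delta=1$, $\beta=14$ and $S=J(\rho)$. Put
\[
W=u-U,\qquad\eta=\rho^{14}-r^{14}-14r^{13}(\rho-r),\qquad E=\int\Big(\frac{\rho|W|^2}2+\frac\eta{13}\Big).
\]
Test the momentum equation with $U$, and the continuity equation with $\frac12|U|^2-\frac{14}{13}r^{13}$. Combining these with \eqref{en0} and the equations for $(r,U)$ gives
\[
\begin{split}
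E(t)+\int_0^t\!\!\int\DD(W)\le\int_0^t\!\!\int\Big(&-\rho\,W\otimes W:\nabla U-\eta\div U\\
&+(J(\rho)-J(r))\div W-\frac{\rho-r}r\,\Gamma\cdot W\Big),
\end{split}
\]
where $\Gamma=\mu\Delta U+(\mu+\lambda)\nabla\div U-\nabla[J(r)]$ is bounded on $[0,T']$. Since $r$ is bounded below, $|\rho-r|^2\le C\eta$. By \eqref{poinc} for $W$ and Young's inequality, $E(t)\le C\int_0^tE$. Hence $\rho=r$ on $[0,T']$ for every $T'<T$. By \eqref{blow}, this contradicts $\rho\in L^\infty(0,T;L^{14})$. \qed

\end{document}
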